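\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\OK{\mathcal O_K}
\def\A{\mathcal A}
\def\vol{\operatorname{vol}}
\def\ord{\operatorname{ord}}
\def\PSL{\operatorname{PSL}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of the Jensen--Rohrlich type formula]{A short proof of the Jensen--Rohrlich type formula for the hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the Jensen--Rohrlich type formula of Herrero, Imamo\={g}lu, von Pippich, and T\'oth from an elementary Jensen formula on horospheres. The only result on automorphic forms that we use is the Kronecker limit formula, which defines the eta function in the statement.
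\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rohrlich's formula}
Jensen's formula recovers the mean of $\log|f|$ over a circle from the divisor of a meromorphic function $f$. Rohrlich \cite{ROH} found a counterpart in which the circle is replaced by the modular curve. If $f$ is a modular function for $\PSL_2(\Z)$ with neither a zero nor a pole at the cusp, then
\[
\frac{3}{\pi}\int_{\PSL_2(\Z)\backslash\HH^2}\log|f|\,\frac{dx\,dy}{y^2}
=\log|f(\infty)|-6\sum_{\tau}\frac{\ord_\tau(f)}{\nu(\tau)}\log\big(|\eta(\tau)|^4\operatorname{Im}(\tau)\big).
\]
The sum is over the points of the modular curve, $\nu(\tau)$ is the order of the stabilizer of $\tau$, and $\eta$ is Dedekind's eta function, which enters through Kronecker's limit formula. Extensions in dimension two are given in \cite{BK}, \cite{CJS}, and \cite{JKKM}.

\subsection{Purpose of the article}
Herrero, Imamo\={g}lu, von Pippich, and T\'oth \cite{HIPT} established a three-dimensional version of this formula. Our aim is to give a short proof of their theorem.

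Fix an imaginary quadratic field $K$ with ring of integers $\OK$, discriminant $d_K$, and zeta function $\zeta_K$. The group $\Gamma=\PSL_2(\OK)$ acts on $\HH^3=\{P=z+rj\mid z\in\C,\ r>0\}$ with a quotient $X=\Gamma\backslash\HH^3$ of finite volume. We call $r=r(P)$ the height of $P$, and we write $\|P\|$ for its euclidean norm and $\nu(P)$ for the order of its stabilizer in $\Gamma$. The hyperbolic measure $d\mu$ and Laplacian $\Delta$ are recalled in \eqref{hyp}.

Let $\Gamma'_\infty\subset\Gamma$ be the group of translations by $\OK$. The Eisenstein series
\[
E_\infty(P,s)=\sum_{\gamma\in\Gamma'_\infty\backslash\Gamma}r(\gamma P)^{s+1}
\]
converges for $s>1$. For each fixed $P$, Kronecker's limit formula (\cite{ASA}; \cite{EGM}, Chapter 8, Sections 1--3) reads, in the normalization of \cite{HIPT},
\begin{equation}\label{KLF}
E_\infty(P,s)=\frac{R}{s-1}-R\log\big(\eta_\infty(P)\,r(P)\big)+C_K+o(1)
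\qquad(s\downarrow1),
\end{equation}
where $R=2\pi^2/(|d_K|\zeta_K(2))$ and $C_K$ do not depend on $P$. One may take \eqref{KLF} as the definition of $\eta_\infty$. A different choice of $C_K$ multiplies $\eta_\infty$ by a constant, which has no effect on the theorem below.

Following \cite{HIPT}, we say that $F:\HH^3\to\R\cup\{\infty\}$ belongs to the class $\A$ if the following conditions hold.
\begin{enumerate}
\item[($\A1$)] $F$ is $\Gamma$-invariant.
\item[($\A2$)] $F$ is smooth outside the orbits of finitely many inequivalent points $Q_\ell=z_\ell+r_\ell j$, $1\le\ell\le m$, and there are real numbers $c_\ell$ with $\sum_{\ell}c_\ell=0$ such that
\[
F(P)=c_\ell\,\nu(Q_\ell)\frac{r_\ell}{\|P-Q_\ell\|}+O(1)\qquad(P\to Q_\ell).
\]
\item[($\A3$)] $\Delta F=0$ outside these orbits.
\item[($\A4$)] $F\in L^2(X)$.
\end{enumerate}

\begin{theorem}[Herrero--Imamo\={g}lu--von Pippich--T\'oth \cite{HIPT}]\label{mainth}
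For every $F\in\A$, the limit $F(\infty):=\lim_{r\to\infty}F(z+rj)$ exists, and
\[
\frac{1}{\vol(X)}\int_XF(P)\,d\mu(P)=F(\infty)+\frac{2\pi}{\vol(X)}\sum_{\ell=1}^mc_\ell\log\big(\eta_\infty(Q_\ell)\,r_\ell\big).
\]
\end{theorem}

The proof in \cite{HIPT}, which is the only one we know of, reconstructs $F$ from the resolvent kernel. It uses the spectral and Fourier expansions of that kernel, the Fourier expansion of Niebur--Poincar\'e series, bounds for Kloosterman sums, and a number of Bessel function identities. In dimension two there is a shorter route, taken by Jeon, Kang, Kim, and Matsusaka \cite{JKKM}. They apply Stokes' theorem on a punctured fundamental domain and evaluate a boundary term at every cusp from the Fourier expansions of the continued Eisenstein series.

Our proof uses none of these tools. Its starting point is that the integral of $F$ over the horosphere of height $r$, taken modulo $\OK$, is a piecewise linear function of $r^2$ with corners at the heights of the singularities. The Mellin transform of this Jensen formula is an identity for $E_\infty(\cdot,s)$ in the range of convergence, and the theorem is its limit as $s\downarrow1$. Neither the shape of a fundamental domain nor the cusps other than $\infty$ have to be considered, and \eqref{KLF} is needed only pointwise. The argument also shows that $L^2(X)$ may be replaced by $L^1(X)$ in ($\A4$), and that the condition $\sum_\ell c_\ell=0$ is automatic.

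The individual techniques are classical. The use of Kronecker's limit formula is Rohrlich's idea. Unfolding against a truncated Eisenstein series is the Rankin--Selberg method, in a form close to Zagier's \cite{ZAG}, and counting by means of disjoint horoballs is familiar from Sullivan \cite{SUL}. In dimension two, divisor sums of Eisenstein series with variable $s$ are treated in Section 4.6 of \cite{JKKM}. We claim no novelty for the two-dimensional version of our argument.

\subsection{Outline of the article}
Section \ref{sec-background} fixes the notation. In Section \ref{sec-fourier} we show that $F(\infty)$ exists and prove the Jensen formula on horospheres. Theorem \ref{mainth} is deduced in Section \ref{sec-proof}. Two short lemmas, which depend only on Section \ref{sec-background}, are proved in Section \ref{sec-lemmas}.

\section{Background material}\label{sec-background}

\subsection{The hyperbolic 3-space}
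Write $z=x+iy$ and $t=r^2$. Then
\begin{equation}\label{hyp}
\begin{aligned}
d\mu&=\frac{dx\,dy\,dr}{r^3}=\frac{dx\,dy\,dt}{2t^2},\\
\Delta&=-r^2(\partial_x^2+\partial_y^2+\partial_r^2)+r\partial_r=-t(\partial_x^2+\partial_y^2)-4t^2\partial_t^2.
\end{aligned}
\end{equation}
The hyperbolic distance satisfies $d(P,Q)\ge|\log(r(P)/r(Q))|$, with equality when $P$ and $Q$ lie on a vertical line. A sphere of radius $\rho$ has area $4\pi\sinh^2\rho\le\pi e^{2\rho}$.

\subsection{The group $\PSL_2(\OK)$}
If $\gamma\in\Gamma$ has bottom row $(c,d)$ with $c\ne0$, then $|c|\ge1$ and
\[
r(\gamma P)=\frac{r}{|cz+d|^2+|c|^2r^2}\le\frac1r.
\]
So if $\gamma_1P$ and $\gamma_2P$ both have height greater than $1$, then $\gamma_2\gamma_1^{-1}$ is upper triangular. The index of $\Gamma'_\infty$ in the upper triangular subgroup of $\Gamma$ is $|\OK^\times|/2\le3$. Hence
\begin{equation}\label{three}
\#\{\gamma\in\Gamma'_\infty\backslash\Gamma\mid r(\gamma P)>1\}\le3\qquad\text{for all }P\in\HH^3.
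\end{equation}

Put $Y=\Gamma'_\infty\backslash\HH^3=(\C/\OK)\times(0,\infty)$. For measurable functions $f$ on $X$ and $\psi$ on $(0,\infty)$, tiling $Y$ by copies of $X$ gives the unfolding identity
\begin{equation}\label{unfold}
\int_Xf(P)\sum_{\gamma\in\Gamma'_\infty\backslash\Gamma}\psi(r(\gamma P))\,d\mu(P)=\int_Yf(P)\,\psi(r(P))\,d\mu(P).
\end{equation}
It holds if $f,\psi\ge0$, and therefore whenever one side is finite for $|f|$ and $|\psi|$.

For the rest of the article we fix $F\in\A$. As $\vol(X)<\infty$, we have $F\in L^1(X)$. As $E_\infty(Q_\ell,2)$ converges, only finitely many cosets $\gamma$ satisfy $r(\gamma Q_\ell)\ge\varepsilon$ for any given $\varepsilon>0$. In particular, we can fix a number $T>1$ with
\[
r(\gamma Q_\ell)<T\qquad\text{for all }\gamma\in\Gamma\text{ and }1\le\ell\le m.
\]

\section{Fourier expansions}\label{sec-fourier}

We first treat $F$ above its singularities. There the Fourier coefficients are controlled by convexity and need not be computed.

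\begin{proposition}\label{prop-limit}
As $r\to\infty$, the function $F(z+rj)$ tends to a constant $F(\infty)$, uniformly in $z$.
\end{proposition}

\begin{proof}
Let $e_0=1,e_1,e_2,\dots$ be the orthogonal basis of cosines and sines on the torus $\C/\OK$. Thus $|e_n|\le1$ and $-(\partial_x^2+\partial_y^2)e_n=\lambda_ne_n$, with $\lambda_0=0$ and $\lambda_n>0$ for $n\ge1$. For $t\ge T^2$ the function $F$ is smooth and harmonic, so it has an absolutely convergent expansion with real coefficients
\[
F(z+\sqrt t\,j)=\sum_{n\ge0}a_n(t)e_n(z),\qquad\text{where}\quad 4t\,a_n''=\lambda_na_n
\]
by \eqref{hyp}. The function $|a_n|$ is convex, since $|a_n|''\ge0$ where $a_n\neq0$, and every zero of $a_n$ is a minimum of $|a_n|$. By \eqref{three} and \eqref{unfold}, $F$ is integrable on the part $r>1$ of $Y$, and so
\[
\int_{T^2}^\infty|a_n(t)|\,\frac{dt}{t^2}<\infty.
\]
A convex function that increases somewhere grows at least linearly, which would make this integral diverge. Hence every $|a_n|$ is non-increasing.

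In particular, the affine function $a_0$ is constant. For $n\ge1$ we have $a_n(t)\to0$. Indeed, otherwise $|a_n|''\ge\delta/t$ for some $\delta>0$, and $|a_n|'$ would eventually be positive. Dominated convergence, with the summable majorant $|a_n(T^2)|$, now gives
\[
\sup_z|F(z+\sqrt t\,j)-a_0|\le\sum_{n\ge1}|a_n(t)|\longrightarrow0\qquad(t\to\infty).\qedhere
\]
\end{proof}

Next we follow the constant term down through the singularities. The result is the analogue of Jensen's formula for horospheres. We write $u_+=\max(u,0)$.

\begin{proposition}\label{prop-jensen}
For almost all $r>0$, we have
\[
\int_{\C/\OK}\big(F(z+rj)-F(\infty)\big)\,dx\,dy
=-2\pi\sum_{\ell=1}^mc_\ell\sum_{\gamma\in\Gamma'_\infty\backslash\Gamma}\big(r(\gamma Q_\ell)^2-r^2\big)_+.
\]
\end{proposition}

\begin{proof}
Denote the left and right sides by $a(t)$ and $b(t)$, where $t=r^2$. The function $a$ is locally integrable by ($\A2$), and the sum defining $b$ is locally finite. For $\psi\in C_c^\infty(0,\infty)$, the function $\phi=\psi(r^2)$ has compact support in $Y$. By \eqref{hyp} and Green's formula (Lemma \ref{lem-green}),
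\[
-2\int_0^\infty a(t)\psi''(t)\,dt=\int_YF\,\Delta\phi\,d\mu
=4\pi\sum_{\ell=1}^mc_\ell\sum_{\gamma\in\Gamma'_\infty\backslash\Gamma}\psi\big(r(\gamma Q_\ell)^2\big),
\]
where the constant $F(\infty)$ drops out because $\int\psi''\,dt=0$. The second derivative of $t\mapsto(u-t)_+$ is the Dirac mass at $u$, so this says that $a''=b''$ as distributions. Thus $a-b$ agrees almost everywhere with an affine function. That function is zero, because $b(t)=0$ for $t\ge T^2$ and $a(t)\to0$ as $t\to\infty$ by Proposition \ref{prop-limit}.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

For $1<s\le2$, consider the truncated series
\begin{equation}\label{truncated}
E^T(P,s)=\sum_{\substack{\gamma\in\Gamma'_\infty\backslash\Gamma\\ r(\gamma P)\le T}}r(\gamma P)^{s+1}.
\end{equation}
By \eqref{three}, it omits at most three terms of $E_\infty(P,s)$. Hence \eqref{KLF} shows that $(s-1)E^T(P,s)\to R$ for every $P$ as $s\downarrow1$. By Lemma \ref{lem-bound}, the function $(s-1)E^T(P,s)$ is bounded independently of $P$ and $s$.

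\begin{proof}[Proof of Theorem \ref{mainth}]
The limit $F(\infty)$ exists by Proposition \ref{prop-limit}. Multiply the identity of Proposition \ref{prop-jensen} by $r^{s-2}$ and integrate over $0<r\le T$. On the left we apply \eqref{unfold}, which is allowed because $F-F(\infty)$ is integrable on $X$ and $E^T(\cdot,s)$ is bounded. On the right we integrate the non-negative terms of each inner sum separately, using
\[
\int_0^T(h^2-r^2)_+\,r^{s-2}\,dr=\frac{2h^{s+1}}{s^2-1}\qquad(0<h<T).
\]
After multiplication by $s-1$, the result is
\begin{equation}\label{key}
\int_X\big(F(P)-F(\infty)\big)\,(s-1)E^T(P,s)\,d\mu(P)=-\frac{4\pi}{s+1}\sum_{\ell=1}^mc_\ell\,E_\infty(Q_\ell,s).
\end{equation}
Now let $s\downarrow1$, using dominated convergence on the left and \eqref{KLF} on the right. The terms $R/(s-1)$ and $C_K$ cancel because $\sum_\ell c_\ell=0$, and we obtain
\[
R\int_X\big(F(P)-F(\infty)\big)\,d\mu(P)=2\pi R\sum_{\ell=1}^mc_\ell\log\big(\eta_\infty(Q_\ell)\,r_\ell\big).
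\]
Division by $R\vol(X)$ gives the theorem.
\end{proof}

Condition ($\A4$) was used only to ensure that $F\in L^1(X)$, so the theorem holds under this weaker hypothesis. Moreover, \eqref{key} was derived without the condition $\sum_\ell c_\ell=0$. Since the left side of \eqref{key} stays bounded as $s\downarrow1$, that condition follows from the others.

\section{Technical lemmas}\label{sec-lemmas}

It remains to prove the two lemmas quoted above. The first is the usual computation for the Newtonian potential, arranged so that the error term in ($\A2$) is never differentiated.

\begin{lemma}\label{lem-green}
For every $\phi\in C_c^\infty(Y)$, we have
\[
\int_YF\,\Delta\phi\,d\mu=4\pi\sum_{\ell=1}^mc_\ell\sum_{\gamma\in\Gamma'_\infty\backslash\Gamma}\phi(\gamma Q_\ell).
\]
\end{lemma}

\begin{proof}
If the support of $\phi$ avoids the singularities, both sides vanish, the left one by ($\A3$) and integration by parts. Since $\Gamma'_\infty$ acts freely, $Y$ is locally isometric to $\HH^3$, and each point of $Y$ in the orbit of $Q_\ell$ occurs exactly $\nu(Q_\ell)$ times in the inner sum. By a partition of unity and ($\A1$), it therefore suffices to show that
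\[
\int_{\HH^3}F\,\Delta\phi\,d\mu=4\pi c_\ell\,\nu(Q_\ell)\,\phi(Q_\ell)
\]
for $\phi$ supported in a small ball about $Q_\ell$.

Choose $\chi\in C_c^\infty(\R^3)$ equal to $1$ near $0$. For small $\varepsilon>0$, write $P=Q_\ell+\varepsilon r_\ell v$ with $v\in\R^3$, and put $\chi_\varepsilon(P)=\chi(v)$. The support of $(1-\chi_\varepsilon)\phi$ avoids the singularities, so replacing $\phi$ by $\chi_\varepsilon\phi$ does not change the integral. Uniformly for $v\neq 0$ in the support of $\chi$, we have $d\mu=\varepsilon^3(1+O(\varepsilon))\,dv$ and
\[
F=\frac{c_\ell\,\nu(Q_\ell)}{\varepsilon\|v\|}+O(1),\qquad
\Delta(\chi_\varepsilon\phi)=-\frac{\phi(Q_\ell)}{\varepsilon^2}\nabla^2\chi(v)+O(\varepsilon^{-1}),
\]
where $\nabla^2$ is the euclidean Laplacian. The claim follows on letting $\varepsilon\to0$, since
\[
-\int_{\R^3}\frac{\nabla^2\chi(v)}{\|v\|}\,dv=4\pi\chi(0)=4\pi.\qedhere
\]
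\end{proof}

\begin{lemma}\label{lem-bound}
The series \eqref{truncated} satisfies $(s-1)E^T(P,s)\le C$ for all $P\in\HH^3$ and $1<s\le2$, with a constant $C$ depending only on $T$.
\end{lemma}

\begin{proof}
Let $H=\{Q\in\HH^3\mid r(Q)>1\}$, and let $V$ be the volume of a hyperbolic ball of radius $1$. Suppose that $\gamma P=w+hj$ with $h\le T$. The ball of radius $1$ about $w+eTj$ lies in $H$, and its points are within distance $2+\log(T/h)$ of $\gamma P$. Consequently,
\[
\int_{\gamma^{-1}H}e^{-(s+1)d(P,Q)}\,d\mu(Q)=\int_He^{-(s+1)d(\gamma P,Q)}\,d\mu(Q)
\ge V\Big(\frac{h}{e^2T}\Big)^{s+1}\ge\frac{V\,h^{s+1}}{(e^2T)^3}.
\]
By \eqref{three}, no point belongs to $\gamma^{-1}H$ for more than three cosets $\gamma\in\Gamma'_\infty\backslash\Gamma$. Summing over the cosets in \eqref{truncated} and using polar coordinates about $P$, we find
\[
\frac{V}{(e^2T)^3}\,E^T(P,s)\le3\int_{\HH^3}e^{-(s+1)d(P,Q)}\,d\mu(Q)
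\le3\pi\int_0^\infty e^{(1-s)\rho}\,d\rho=\frac{3\pi}{s-1}.\qedhere
\]
\end{proof}

\end{document}
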